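\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\res}{{\upharpoonright}}

\journal{}

\begin{document}

\begin{frontmatter}

\title{Borel reducibility and discretely H\"older($\alpha$) embeddability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For separable metric spaces $X_n$ and $p\ge1$, the relation $E((X_n);p)$ identifies two sequences when their coordinatewise distances are $p$-summable. We characterize $E((X_n);p)\le_BE((Y_n);q)$ by H\"older embeddings, for arbitrary $(X_n)$ and increasing $(Y_n)$. For separable Banach spaces, $E(X;p)\le_BE(Y;q)$ holds exactly when a net in $X$ H\"older$(\frac pq)$ embeds into $\ell_q(Y)$. We remove the linking hypothesis from Ding's theorem on the finite version $F(X;p)$, and show that $E(X;p)$ and $F(X;p)$ need not be bireducible, which answers his question. For unrestricted $(Y_n)$, the reducibility problem is $\mathbf\Sigma^1_2$-complete, even when all the spaces are finite.
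\end{abstract}

\end{frontmatter}

\section{Introduction}

Given equivalence relations $E$ and $F$ on standard Borel spaces, we write $E\le_BF$ if some Borel map $\theta$ satisfies
$$(x,y)\in E\iff(\theta(x),\theta(y))\in F$$
for all $x,y$. Such a map is a {\it Borel reduction}. If there are reductions in both directions, we write $E\sim_BF$. Our reference for descriptive set theory is \cite{kechris}.

Dougherty and Hjorth \cite{DH} showed that, for exponents in $[1,\infty)$, $\mathbb R^\N/\ell_p$ reduces to $\mathbb R^\N/\ell_q$ precisely when $p\le q$. Ding \cite{dingT} introduced the $\ell_p$-like relations $E((X_n);p)$, in which the real line is replaced by a sequence of pseudo-metric spaces. Other work on relations of this kind includes \cite{matrai,DY,yin}. For separable Banach spaces, Ding \cite{dingB} proved that a H\"older$(\frac pq)$ embedding of $X$ into $\ell_q(Y)$ is sufficient for $E(X;p)\le_BE(Y;q)$, and that uniform embeddings of the finite subsets of $X$ are necessary.

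The closest earlier result is \cite[Theorem 4.6]{ding}. It concerns the relation $F(X;p)$ built from an increasing sequence of finite subsets of $X$ with dense union. It assumes the condition link$(C)$: for each $\varepsilon>0$, points at distance less than $C$ can be joined by a bounded number of steps shorter than $\varepsilon$. Under this assumption, and for increasing $(Y_n)$, it characterizes $F(X;p)\le_BE((Y_n);q)$ by $C$-finitely H\"older$(\frac pq)$ embeddability. The relation $E(X;p)$ itself is not characterized there, and \cite[Remark 3.3]{ding} asks whether $E(X;p)\sim_BF(X;p)$ always holds.

In this paper we treat an arbitrary sequence $(X_n)$ of separable spaces, with no linking hypothesis. For increasing $(Y_n)$ we give a metric condition equivalent to $E((X_n);p)\le_BE((Y_n);q)$ (Theorem~\ref{general}). For $E(X;p)$ this is Ding's condition with uniformly discrete subsets in place of finite ones (Theorem~\ref{discrete}). For $F(X;p)$ we obtain a characterization for every $(Y_n)$ (Theorem~\ref{finite}). For Banach spaces the condition reduces to a single embedding of a net (Theorem~\ref{banach}), and a negative answer to Ding's question follows (Corollary~\ref{question}). Finally, we show that no analytic or coanalytic condition can characterize reducibility between two arbitrary sequences (Theorem~\ref{complete}).

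\section{$\ell_p$-like equivalence relations on separable spaces}

Throughout, $p,q\in[1,\infty)$. A {\it space} is a nonempty standard Borel space with a finite-valued Borel pseudo-metric in which it is separable. Examples are nonempty Borel subsets of separable complete metric spaces. All the metric spaces $X,Y$ below are spaces in this sense. We write $d$ for the pseudo-metric of each $X_n$, and $\delta$ for that of each $Y_n$.

\begin{definition}
For $x,y\in\prod_nX_n$, put
$$d_p(x,y)=\Big(\sum_nd(x(n),y(n))^p\Big)^{1/p}\in[0,\infty].$$
The relation $E((X_n);p)$ consists of the pairs with $d_p(x,y)<\infty$. It is written $E(X;p)$ when every $X_n$ is $X$.
\end{definition}

For finite $J\subseteq\N$, the product $X_J=\prod_{n\in J}X_n$ also carries $d_p$. We define $\delta_q$ and $Y_J$ likewise, and put
$$\ell_q((Y_n),y^*)=\Big\{y\in\prod_nY_n:\delta_q(y,y^*)<\infty\Big\}.$$
We call $(Y_n)$ {\it increasing} if $Y_0\subseteq Y_1\subseteq\cdots$ are Borel subsets of one space $Y$. For a separable complete metric space $X$, let $F(X;p)=E((F_n);p)$, where $(F_n)$ is an increasing sequence of finite subsets with dense union. Up to $\sim_B$, the choice of $(F_n)$ does not matter \cite[Lemma 3.2]{ding}.

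A set is {\it $\eta$-separated} if its distinct points are at distance at least $\eta$. It is {\it uniformly discrete} if this holds for some $\eta>0$. A maximal $\eta$-separated subset $S$ of a space is countable. Sending each point to the first element of $S$ at distance less than $\eta$ defines a Borel map, which we call an {\it $\eta$-rounding}. Applying a $2^{-n}$-rounding to the $n$th coordinate, for every $n$, does not change the $E((X_n);p)$-class of a sequence.

\begin{definition}
Let $T:(M,d)\to(M',\delta)$ be a map of pseudo-metric spaces. It is an $(A,\varepsilon)$-embedding, relative to $p$ and $q$, if for all $u,v\in M$,
\begin{align*}
\min\{1,\delta(Tu,Tv)^q\}&\le A\,d(u,v)^p+\varepsilon,\\
\min\{1,d(u,v)^p\}&\le A\,\delta(Tu,Tv)^q+\varepsilon.
\end{align*}
It is a $(C,A,D)$-H\"older$(\alpha)$ map if for all $u,v\in M$,
\begin{enumerate}
\item[(1)] $\delta(Tu,Tv)\ge D$ whenever $d(u,v)\ge C$;
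\item[(2)] $A^{-1}d(u,v)^\alpha\le\delta(Tu,Tv)\le A\,d(u,v)^\alpha$ whenever $d(u,v)<C$.
\end{enumerate}
Here $A\ge1$ and $\varepsilon,C,D,\alpha>0$. If the inequalities in (2) hold for all $u,v$, with some $A$, then $T$ is a H\"older$(\alpha)$ embedding.
\end{definition}

\begin{lemma}\label{round}
Let $M,M_0$ be subsets of a pseudo-metric space, and let $r:M\to M_0$ move each point by at most $\eta$. If $T$ is an $(A,\varepsilon)$-embedding of $M_0$, then $T\circ r$ is a $(2^pA,\,2^p\varepsilon+4^pA\eta^p)$-embedding of $M$.
\end{lemma}

{\bf Proof.} Each of $d(u,v)^p$ and $d(ru,rv)^p$ is at most $2^p$ times the other plus $4^p\eta^p$. Substitute this in the definition. \hfill$\Box$

\begin{lemma}\label{convert}
For every $A\ge1$ there are $C,A',D$ with the following property. If $\eta>0$ and $\varepsilon\le\frac12\min\{\eta,C\}^p$, then every $(A,\varepsilon)$-embedding of an $\eta$-separated set is a $(C,A',D)$-H\"older$(\frac pq)$ map.
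\end{lemma}

{\bf Proof.} Let $C^p=1/(4A)$, and abbreviate $d=d(u,v)$, $\delta=\delta(Tu,Tv)$. If $\eta\le d<C$, then $Ad^p+\varepsilon<1$ and $\varepsilon\le d^p/2$. Hence $d^p/(2A)\le\delta^q\le2Ad^p$. If $d\ge C$, then $C^p\le A\delta^q+C^p/2$. So we may take $A'=(2A)^{1/q}$ and $D=(C^p/(2A))^{1/q}$. \hfill$\Box$

\begin{lemma}\label{sum}
Suppose that either each $T_j$ is an $(A,2^{-j})$-embedding, or each $T_j$ is a $(C,A,D)$-H\"older$(\frac pq)$ map. Then for all $u_j,v_j$ in the domain of $T_j$,
$$\sum_jd(u_j,v_j)^p<\infty\iff\sum_j\delta(T_ju_j,T_jv_j)^q<\infty.$$
\end{lemma}

{\bf Proof.} In the first case, use that $\sum a_j$ and $\sum\min\{1,a_j\}$ converge together for $a_j\in[0,\infty)$. In the second case, convergence of either series forces $d(u_j,v_j)<C$ for large $j$, and then the terms are comparable. \hfill$\Box$

\section{Borel reductions near a generic point}

The argument of Dougherty and Hjorth \cite{DH}, used in \cite{dingB,ding}, stabilizes a reduction against all possible initial segments at once. This needs finite coordinate spaces, and it discards coordinates. We use their idea of stabilization on only three initial segments at a time, which avoids both restrictions.

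Until Theorem~\ref{necessary}, let $X_n,Y_n$ be countable spaces with the discrete topology, and let $\theta$ be a Borel reduction of $E((X_n);p)$ to $E((Y_n);q)$. We write $x=^*y$ if $x,y$ differ in finitely many coordinates. For a finite sequence $s\in\prod_{n<k}X_n$, let $N_s$ be the set of its infinite extensions. Let $z^s$ be the result of replacing the first $k$ coordinates of $z$ by $s$. Put
$$\rho(x,y)=\delta_q(\theta(x),\theta(y)).$$
Define $\rho_{<l}$ and $\rho_{\ge l}$ in the same way, using only the target coordinates $n<l$ and $n\ge l$ respectively. These are all finite when $x=^*y$.

By \cite[(8.38)]{kechris}, there is a dense $G_\delta$ set on which $\theta$ and the countably many functions $z\mapsto\rho(z,z^s)$ are continuous. The maps $z\mapsto z^s$ are continuous and open, so this set contains a dense $G_\delta$ set $G$ closed under $=^*$. On $G$, the function $z\mapsto\rho_{<l}(z,z^s)$ is locally constant. Hence $z\mapsto\rho_{\ge l}(z,z^s)$ is continuous on $G$. We call $(x,y)$ {\it admissible} if $x,y\in G$ and $x=^*y$.

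\begin{lemma}\label{append}
Let $(x,y)$ be admissible, $k\in\N$, $\gamma>0$, and let $t$ be a finite sequence. There is $t'\supseteq t$ such that, for every admissible $(a,b)$ in $N_{t'}$, some admissible $(x',y')$ satisfies $x'\res k=x\res k$, $y'\res k=y\res k$ and
\begin{gather*}
d_p(x',y')^p=d_p(x,y)^p+d_p(a,b)^p,\\
\big|\rho(x',y')-(\rho(x,y)^q+\rho(a,b)^q)^{1/q}\big|\le\gamma.
\end{gather*}
\end{lemma}

{\bf Proof.} Increase $k$ so that it exceeds the length of $t$ and $x,y$ agree from $k$ on. Put $s=x\res k$, $s'=y\res k$ and $c=x^t$. Then $c\in G$, $c^s=x$ and $c^{s'}=y$. Choose $l$ with $\rho_{\ge l}(c,x)<\gamma/4$ and $\rho_{\ge l}(c,y)<\gamma/4$. By continuity, $c$ has an initial segment $t'$ of length at least $k$ such that, for $z\in G\cap N_{t'}$,
\begin{enumerate}
\item[(i)] $\theta(z),\theta(z^s),\theta(z^{s'})$ agree below $l$ with $\theta(c),\theta(x),\theta(y)$ respectively;
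\item[(ii)] $\rho_{\ge l}(z,z^s)<\gamma/4$ and $\rho_{\ge l}(z,z^{s'})<\gamma/4$.
\end{enumerate}

Given $(a,b)$, let $x'=a^s$ and $y'=b^{s'}$. The identity for $d_p$ holds because $a,b$ agree below $k$ and $x,y$ agree from $k$ on. By (i), $\rho_{<l}(x',y')=\rho_{<l}(x,y)$. This is within $\gamma/2$ of $\rho(x,y)$, by the choice of $l$. By (ii), $\rho_{\ge l}(x',y')$ is within $\gamma/2$ of $\rho_{\ge l}(a,b)$, which equals $\rho(a,b)$ by (i). The triangle inequality in $\ell_q^2$ gives the required estimate. \hfill$\Box$

\medskip
The next proof accumulates pairs that violate an estimate, as in \cite[Lemma 4.3]{ding}.

\begin{lemma}\label{generic}
There are $A\ge1$ and $x^*\in G$ such that, for every $\varepsilon>0$ and all sufficiently large $k$, every admissible $(a,b)$ in $N_{x^*\res k}$ satisfies
$$\min\{1,\rho(a,b)^q\}\le A\,d_p(a,b)^p+\varepsilon,\qquad
\min\{1,d_p(a,b)^p\}\le A\,\rho(a,b)^q+\varepsilon.$$
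\end{lemma}

{\bf Proof.} Let $(f,g)$ be either $(\rho^q,d_p^p)$ or $(d_p^p,\rho^q)$.

{\it Claim.} There is $m$ such that, for every $\varepsilon>0$, every finite sequence has an extension $t'$ with $\min\{1,f\}\le2^mg+\varepsilon$ on all admissible pairs in $N_{t'}$.

{\it Proof.} Suppose not. For each $m$ there are then $\varepsilon_m>0$ and $t_m$ such that every $N_{t'}$ with $t'\supseteq t_m$ contains an admissible $(a,b)$ with
\begin{equation}\label{bad}
\min\{1,f(a,b)\}>2^mg(a,b)+\varepsilon_m.
\end{equation}
Write $G=\bigcap_iO_i$ with $O_i$ open. Starting from $x_0=y_0\in G$, we construct admissible pairs $(x_i,y_i)$. The steps $i$ are grouped into consecutive stages $m=0,1,\dots$.

At step $i$, in stage $m$, choose $k_i$ larger than all earlier $k_j$, such that
\begin{enumerate}
\item[(1)] $x_i,y_i$ agree from $k_i$ on;
\item[(2)] $N_{x_i\res k_i}\cup N_{y_i\res k_i}\subseteq O_i$;
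\item[(3)] $\rho(x,y)\ge\rho(x_i,y_i)-1$ for all $x\in G\cap N_{x_i\res k_i}$ and $y\in G\cap N_{y_i\res k_i}$.
\end{enumerate}
To obtain (3), fix a long enough initial segment of $\theta(x_i)$ and $\theta(y_i)$ by continuity. Apply Lemma~\ref{append} to $(x_i,y_i)$, $k_i$, $2^{-i}$ and $t_m$. In the resulting $N_{t'}$, choose $(a_i,b_i)$ satisfying (\ref{bad}). Let $(x_{i+1},y_{i+1})$ be the pair supplied by that lemma.

End stage $m$ as soon as the numbers $\min\{1,f(a_i,b_i)\}$ from that stage add up to at least $1$. This takes finitely many steps, since each exceeds $\varepsilon_m$. Their sum is less than $2$, so the numbers $g(a_i,b_i)$ from that stage add up to less than $2^{1-m}$. Therefore
\begin{equation}\label{series}
\sum_if(a_i,b_i)=\infty,\qquad\sum_ig(a_i,b_i)<\infty.
\end{equation}

Let $x=\bigcup_ix_i\res k_i$ and $y=\bigcup_iy_i\res k_i$. By (2), $x,y\in G$. By (1),
$$d_p(x,y)^p=\lim_id_p(x_i,y_i)^p=\sum_id_p(a_i,b_i)^p.$$
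For $c\ge0$, the function $r\mapsto(r^q+c)^{1/q}$ is $1$-Lipschitz on $[0,\infty)$. So induction gives
$$\Big|\rho(x_i,y_i)-\Big(\sum_{j<i}\rho(a_j,b_j)^q\Big)^{1/q}\Big|\le\sum_{j<i}2^{-j}<2.$$
By (3), the continuity of $\theta$ on $G$, and Fatou's lemma,
$$\sup_i\rho(x_i,y_i)-1\le\rho(x,y)\le\liminf_i\rho(x_i,y_i).$$
Thus $\rho(x,y)$ is finite iff $\sum_i\rho(a_i,b_i)^q$ is finite. By (\ref{series}), exactly one of $d_p(x,y)$ and $\rho(x,y)$ is finite. This is impossible, since $\theta$ is a reduction. \hfill Claim $\Box$

Let $A$ be the larger of the two constants $2^m$ given by the Claim. For each $j\ge1$, the union of those $N_t$ on which both estimates hold with $\varepsilon=1/j$ is open and dense. Take $x^*\in G$ in all these unions. \hfill$\Box$

\begin{theorem}\label{necessary}
Let $(X_n)$ and $(Y_n)$ be arbitrary sequences of spaces with $E((X_n);p)\le_BE((Y_n);q)$. There are $A\ge1$ and $y^*\in\prod_nY_n$ with the following property. For every $\varepsilon>0$ and $l\in\N$ there is $k$ such that, for each finite $J\subseteq[k,\infty)$, there is an $(A,\varepsilon)$-embedding
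$$T:X_J\to\ell_q((Y_n),y^*)$$
whose values all agree with $y^*$ below $l$.
\end{theorem}

{\bf Proof.} Choose countable dense sets $X_n'\subseteq X_n$. Restrict a Borel reduction to $\prod_nX_n'$, and apply a $2^{-n}$-rounding to its $n$th coordinate. This gives a reduction $\theta$ between products of countable spaces. Take $A,x^*$ from Lemma~\ref{generic}, and put $y^*=\theta(x^*)$.

Choose $k$ so large that the estimates of that lemma hold and $\theta(z)\res l=y^*\res l$ on $G\cap N_{x^*\res k}$. For $u\in X_J'$, replace $x^*\res J$ by $u$ and apply $\theta$. This defines the required map on $X_J'$. Since $X_J'$ is dense in $X_J$ and $\varepsilon$ is arbitrary, Lemma~\ref{round} gives the conclusion with the constant $2^pA$. \hfill$\Box$

\section{Discretely H\"older($\alpha$) embeddability}

\begin{theorem}\label{general}
Let $(X_n)$ be any sequence of spaces, and let $(Y_n)$ be increasing. The following are equivalent:
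\begin{enumerate}
\item[(a)] $E((X_n);p)\le_BE((Y_n);q)$.
\item[(b)] There are $A$ and $y^*$ such that, for every $\varepsilon>0$, there is $k$ for which each $X_J$, with $J\subseteq[k,\infty)$ finite, has an $(A,\varepsilon)$-embedding into $\ell_q((Y_n),y^*)$.
\item[(c)] There are $y^*$, intervals $J_j=[k_j,k_{j+1})$ with $k_0<k_1<\cdots$, and Borel maps $T_j:X_{J_j}\to\ell_q((Y_n),y^*)$ such that
$$d_p(x,y)<\infty\iff\sum_j\delta_q(T_j(x\res J_j),T_j(y\res J_j))^q<\infty.$$
\end{enumerate}
\end{theorem}

{\bf Proof.} (a)$\Rightarrow$(b) is contained in Theorem~\ref{necessary}.

(b)$\Rightarrow$(c). By composing with fine roundings and using Lemma~\ref{round}, we may assume that the embeddings in (b) are Borel. Choose an increasing sequence $(k_j)$ such that $k_j$ works for $\varepsilon=2^{-j}$, and apply Lemma~\ref{sum}. The finitely many coordinates below $k_0$ do not affect convergence.

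(c)$\Rightarrow$(a). We arrange the coordinates as in \cite[Theorem 2.3]{ding}. Take a bijection $\langle\cdot,\cdot\rangle:\N^2\to\N$ with $\langle j,m\rangle\ge m$, and set
$$\theta(x)(\langle j,m\rangle)=T_j(x\res J_j)(m)\in Y_m\subseteq Y_{\langle j,m\rangle}.$$
Then $\theta$ is Borel, and $\delta_q(\theta(x),\theta(y))^q$ is the series in (c). \hfill$\Box$

\begin{definition}
A metric space $X$ can $C$-discretely H\"older$(\alpha)$ embed into $M$ if there are $A,D$ such that every uniformly discrete subset of $X$ has a $(C,A,D)$-H\"older$(\alpha)$ map into $M$.
\end{definition}

With finite subsets in place of uniformly discrete ones, this is the {\it $C$-finitely H\"older$(\alpha)$ embeddability} of \cite{ding}.

\begin{theorem}\label{discrete}
Let $X$ be a separable metric space, and let $(Y_n)$ be increasing. The following are equivalent:
\begin{enumerate}
\item[(a)] For some $C>0$ and some $y^*$, $X$ can $C$-discretely H\"older$(\frac pq)$ embed into $\ell_q((Y_n),y^*)$.
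\item[(b)] $E(X;p)\le_BE((Y_n);q)$.
\end{enumerate}
\end{theorem}

{\bf Proof.} (a)$\Rightarrow$(b). Let $r_j$ be a $2^{-j}$-rounding of $X$, and let $T_j$ be a $(C,A,D)$-H\"older$(\frac pq)$ map on its range. By Lemma~\ref{sum}, the Borel maps $T_j\circ r_j$ satisfy Theorem~\ref{general}(c) with $J_j=\{j\}$.

(b)$\Rightarrow$(a). Take $J$ to be a singleton in Theorem~\ref{necessary}. We get $A,y^*$ such that $X$ has an $(A,\varepsilon)$-embedding into $\ell_q((Y_n),y^*)$ for every $\varepsilon>0$. Now apply Lemma~\ref{convert}. \hfill$\Box$

\medskip
For $F(X;p)$, the target sequence need not be increasing.

\begin{theorem}\label{finite}
Let $X$ be a separable complete metric space, and let $(Y_n)$ be any sequence of spaces. The following are equivalent:
\begin{enumerate}
\item[(a)] There are $C,A,D$ such that, for every finite $F\subseteq X$ and every $l$, there is a $(C,A,D)$-H\"older$(\frac pq)$ map $F\to Y_J$ for some finite $J\subseteq[l,\infty)$.
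\item[(b)] $F(X;p)\le_BE((Y_n);q)$.
\end{enumerate}
\end{theorem}

{\bf Proof.} Write $F(X;p)=E((F_n);p)$.

(a)$\Rightarrow$(b). Choose maps $T_j:F_j\to Y_{J_j}$ as in (a), with the sets $J_j$ pairwise disjoint. Put $\theta(x)\res J_j=T_j(x(j))$, and make the remaining coordinates of $\theta$ constant. By Lemma~\ref{sum}, $\theta$ is a reduction.

(b)$\Rightarrow$(a). Take $A,y^*$ from Theorem~\ref{necessary}, and fix $F$ and $l$. As $n\to\infty$, the distance from each point of $F$ to $F_n$ tends to $0$. By Lemma~\ref{round}, for every $\varepsilon>0$ there is a $(2^pA,\varepsilon)$-embedding of $F$ into $\ell_q((Y_n),y^*)$ whose values agree below $l$. Since $F$ is finite, restricting the values to a long enough interval $[l,m)$ gives a $(2^pA,2\varepsilon)$-embedding. Lemma~\ref{convert} now gives (a), with constants independent of $F$ and $l$. \hfill$\Box$

\begin{corollary}\label{nolink}
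Let $X,Y$ be separable complete metric spaces, and let $(Y_n)$ be increasing with dense union in $Y$. The following are equivalent:
\begin{enumerate}
\item[(a)] For some $C>0$ and some $y^*$, $X$ can $C$-finitely H\"older$(\frac pq)$ embed into $\ell_q((Y_n),y^*)$.
\item[(b)] $F(X;p)\le_BE((Y_n);q)$.
\item[(c)] $F(X;p)\le_BF(Y;q)$.
\end{enumerate}
\end{corollary}

{\bf Proof.} Let $(*)$ say that, for some $C,A,D$, every finite subset of $X$ has a $(C,A,D)$-H\"older$(\frac pq)$ map into a finite power of $Y$. A small enough perturbation of such a map is a $(C,2A,D/2)$-H\"older$(\frac pq)$ map. Hence $(*)$ is equivalent to Theorem~\ref{finite}(a) for every increasing sequence with dense union in $Y$. This proves $(*)\Leftrightarrow$(b)$\Leftrightarrow$(c). Truncating the values gives (a)$\Rightarrow(*)$. Filling the unused coordinates with those of $y^*$ shows that Theorem~\ref{finite}(a) implies (a). \hfill$\Box$

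\begin{remark}
If $X$ satisfies {\rm link}$(C_0)$, we may take $C=C_0$ in (a), and so recover \cite[Theorem 4.6]{ding}. Indeed, decreasing $C$ is harmless. To increase it to $C_0$, first add to the finite set a chain of $N$ steps shorter than $C$ for each pair with $C\le d(u,v)<C_0$. For these pairs, $D\le\delta_q(Tu,Tv)\le NAC^{p/q}$.
\end{remark}

\section{On separable Banach spaces}

A {\it net} in a Banach space $X$ is a uniformly discrete set $S$ with $\sup_{x\in X}d(x,S)<\infty$.

\begin{theorem}\label{banach}
For nonzero separable Banach spaces $X,Y$, the following are equivalent:
\begin{enumerate}
\item[(a)] $E(X;p)\le_BE(Y;q)$.
\item[(b)] Some (equivalently, every) net in $X$ has a H\"older$(\frac pq)$ embedding into $\ell_q(Y)$.
\end{enumerate}
In particular, $E(X;p)\le_BE(Y;p)$ iff $X$ coarse Lipschitz embeds into $\ell_p(Y)$.
\end{theorem}

{\bf Proof.} Put $\alpha=p/q$ and $Z=\ell_q(Y)$. Each $\ell_q((Y),y^*)$ is a translate of $Z$.

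(b)$\Rightarrow$(a) is essentially \cite[Corollary 4.4]{dingB}. Given a uniformly discrete set, dilate it by a large factor $R$ and move each point to a nearby point of the net. For large $R$, the second operation changes distances by a factor between $1/2$ and $2$. Apply the embedding and multiply by $R^{-\alpha}$. This verifies Theorem~\ref{discrete}(a).

(a)$\Rightarrow$(b). By Theorem~\ref{discrete} and scaling, there is $A$ with the following property. For each uniformly discrete $S\ni0$ and each $R>0$, some $T:S\to Z$ with $T(0)=0$ satisfies
\begin{equation}\label{local}
A^{-1}\|u-v\|^\alpha\le\|Tu-Tv\|\le A\|u-v\|^\alpha\quad\text{if }\|u-v\|\le R.
\end{equation}
Taking $S=\{0,e,\dots,ne\}$ with $\|e\|=1$ gives $n^\alpha\le A^2n$ for all $n$. So $\alpha\le1$.

Now let $S$ be a net. We may assume that it is $1$-separated and contains $0$. Let $T_j$ satisfy (\ref{local}) with $R=2^{j+3}$. We glue these maps along annuli, following the method of \cite{BaL}. Choose $L\in\N$ with $A^22^{-L\alpha}\le1/2$. Let $\lambda_j$ be the continuous function that equals $1$ on $[2^{j-L},2^{j+1}]$, vanishes outside $(2^{j-L-1},2^{j+2})$, and is affine on the two remaining intervals. It is $2^{L+1-j}$-Lipschitz. Define
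$$T(u)=(\lambda_j(\|u\|)T_j(u))_{j\in\N}\in\ell_q(Z)\cong Z.$$

Let $u\ne v$ in $S$, with $\|v\|\le\|u\|$. The $j$th coordinate of $Tu-Tv$ is
$$\lambda_j(\|u\|)(T_ju-T_jv)+(\lambda_j(\|u\|)-\lambda_j(\|v\|))T_jv.$$
It is nonzero for at most $2L+6$ values of $j$, and for these $\|v\|<2^{j+2}$. The first term vanishes unless $\|u\|<2^{j+2}$, so its norm is at most $A\|u-v\|^\alpha$. Since $\alpha\le1$, the norm of the second is at most
$$\min\{1,2^{L+1-j}\|u-v\|\}\,A2^{(j+2)\alpha}\le A2^{(L+3)\alpha}\|u-v\|^\alpha.$$
This gives the upper bound.

For the lower bound, choose $j\ge0$ with $2^j\le\|u\|<2^{j+1}$. If $\|v\|\ge2^{j-L}$, the $j$th coordinate is $T_ju-T_jv$, and (\ref{local}) applies. Otherwise $\|T_jv\|\le A2^{(j-L)\alpha}\le\|u\|^\alpha/(2A)$. The $j$th coordinate then has norm at least $\|u\|^\alpha/(2A)\ge2^{-1-\alpha}A^{-1}\|u-v\|^\alpha$. \hfill$\Box$

\medskip
We use two known results, both presented in \cite{GLZ}. First, $\ell_r$ does not coarse Lipschitz embed into $\ell_p$ for distinct $r,p\in[1,\infty)$ \cite{KR}. Second, $c_0$ does not coarsely embed into a reflexive space \cite{kalton}.

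\begin{corollary}\label{question}
\begin{enumerate}
\item[(i)] If $p\ne2$, then $E(\ell_2;p)\not\le_BF(\ell_2;p)$.
\item[(ii)] For all $p,q$ and every sequence $(Z_n)$ of finite spaces, $E(c_0;p)\not\le_BE((Z_n);q)$. In particular, $E(c_0;p)\not\le_BF(c_0;p)$ for every $p$.
\end{enumerate}
\end{corollary}

{\bf Proof.} (i) By Dvoretzky's theorem, finite subsets of $\ell_2$ embed into $\ell_p$ with distortion at most $2$. So $F(\ell_2;p)\le_BE(\mathbb R;p)$ by Corollary~\ref{nolink}. On the other hand, $E(\ell_2;p)\not\le_BE(\mathbb R;p)$ by Theorem~\ref{banach} and \cite{KR}.

(ii) Let $Y$ be the $\ell_2$-sum of the spaces $\ell_\infty^n$. Each $(Z_n,d^{1/2})$ maps isometrically into $Y$, so $E((Z_n);q)\le_BE(Y;2q)$. If $E(c_0;p)$ reduced to the latter relation, Theorem~\ref{banach} would give a coarse embedding of $c_0$ into the reflexive space $\ell_{2q}(Y)$. \hfill$\Box$

\begin{remark}
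The net in Theorem~\ref{banach} cannot be replaced by $X$. Let $Y$ be the $\ell_2$-sum of spaces $L_{p_n}$, with $p_n$ strictly decreasing to $1$. Ribe \cite{ribe} proved that $Y$ is uniformly homeomorphic to $Y\oplus L_1$. Hence $E(L_1;2)\le_BE(Y;2)$. But $\ell_2(Y)$ is reflexive, so it contains no bi-Lipschitz copy of $L_1$ (see \cite{GLZ}).
\end{remark}

\section{On arbitrary sequences of finite spaces}

We now show that Theorem~\ref{general} has no analogue for unrestricted $(Y_n)$. We first construct finite spaces, each of which embeds badly into sums of the others. We then use them to code a Borel coloring problem.

Expanders are a classical obstruction to embeddings \cite{LLR}, and expanders with respect to other graphs are studied in \cite{MN}. Spectral gaps are used to rule out Borel reductions to $\mathbb R^\N/\ell_p$ in \cite{wang}.

For a finite regular graph $V$, let $\mu$ be the uniform probability on its ordered edges, and $\nu$ the uniform probability on $V^2$. For each $\lambda>0$ there are arbitrarily large connected regular graphs, all of one degree, whose averaging operator has norm at most $\lambda$ on functions of mean zero \cite{LPS}. Applying this bound to centered indicator functions gives
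\begin{equation}\label{mix}
|\mu(P\times Q)-\nu(P\times Q)|\le\lambda\sqrt{\nu(P\times P^c)\,\nu(Q\times Q^c)}\qquad(P,Q\subseteq V).
\end{equation}

\begin{lemma}\label{rigid}
There are finite connected regular graphs $V_j$, with associated measures $\mu_j,\nu_j$, and metrics $\varphi_j\le1$ on $V_j$, such that
\begin{enumerate}
\item[(1)] every edge of $V_j$ has $\varphi_j$-length at most $2^{-j}$;
\item[(2)] $\varphi_j=1$ on at least half of $V_j^2$;
\item[(3)] for $i\ne j$ and every $h:V_j\to V_i$,
$$\int\varphi_i(hu,hv)\,d\nu_j\le4\int\varphi_i(hu,hv)\,d\mu_j.$$
\end{enumerate}
\end{lemma}

{\bf Proof.} Suppose that $V_i,\varphi_i$ are defined for $i<j$, and let $w_i$ be the least positive value of $\varphi_i$. Choose $\eta_j\in(0,1]$ and $\lambda_j\in(0,\frac12]$ such that
$$|V_i|^{\eta_j}\le2,\qquad\lambda_j|V_i|^2\le w_i/2\qquad(i<j).$$
Choose an integer $R_j\ge1$ with $R_j^{-\eta_j}\le2^{-j}$. Let $V_j$ satisfy (\ref{mix}) with $\lambda_j$, and be so large that its graph distance $g_j$ is at least $R_j$ on at least half of $V_j^2$. Put $\varphi_j=\min\{1,g_j/R_j\}^{\eta_j}$. Then (1) and (2) hold.

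To prove (3), consider a partition of $V_j$, and let $\kappa$ be the $\nu_j$-measure of the pairs that it separates. Thus $\kappa=\sum_P\nu_j(P\times P^c)$, where $P$ ranges over the parts. By (\ref{mix}),
\begin{enumerate}
\item[(i)] the separated pairs have $\mu_j$-measure at least $\kappa/2$;
\item[(ii)] $|\mu_j(P\times Q)-\nu_j(P\times Q)|\le\lambda_j\kappa$ for any two parts $P,Q$.
\end{enumerate}

{\sl Case 1.} $i<j$. Use the partition into fibers of $h$. By (ii), the two integrals in (3) differ by at most
$$|V_i|^2\lambda_j\kappa\le\frac{w_i\kappa}2\le\frac12\int\varphi_i(hu,hv)\,d\nu_j.$$
So (3) holds with constant $2$.

{\sl Case 2.} $i>j$. Put $\psi(u,v)=\min\{1,g_i(hu,hv)/R_i\}$, a pseudo-metric on $V_j$. For $t>0$, partition $V_j$ into the components formed by the edges with $\psi\le t$. Within a component, $\psi\le|V_j|t$. Hence (i) gives
$$\nu_j(\psi>|V_j|t)\le2\mu_j(\psi>t).$$
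Integrating against $\eta_it^{\eta_i-1}dt$ yields $\int\psi^{\eta_i}d\nu_j\le2|V_j|^{\eta_i}\int\psi^{\eta_i}d\mu_j$. Since $|V_j|^{\eta_i}\le2$, this proves (3). \hfill$\Box$

\begin{definition}
A system consists of nonempty finite sets $\Sigma_n,\Gamma_n$, maps $\pi_n:\Gamma_n\to\Sigma_n$, and relations $R_n\subseteq\Gamma_n\times\Gamma_{n+1}$. A solution is a Borel map $f:\prod_n\Sigma_n\to\prod_n\Gamma_n$ such that $\sigma=^*\sigma'$ implies $f(\sigma)=^*f(\sigma')$, and such that for each $\sigma$, the sequence $\tau=f(\sigma)$ satisfies
\begin{equation}\label{constraint}
\pi_n(\tau(n))=\sigma(n)\quad\text{and}\quad(\tau(n),\tau(n+1))\in R_n
\end{equation}
for all but finitely many $n$.
\end{definition}

\begin{lemma}\label{code}
To each system one can assign finite metric spaces $X_n,Y_n$, depending only on its levels up to $n+1$, such that $E((X_n);p)\le_BE((Y_n);q)$ iff the system has a solution.
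\end{lemma}

{\bf Proof.} Let $I_n$ consist of the pairs $(n,a)$ with $a\in\Sigma_n$, and the triples $(n,b,c)$ with $(b,c)\in(\Gamma_n\times\Gamma_{n+1})\setminus R_n$. Put $I_{-1}=\emptyset$. By listing $I_0,I_1,\dots$ consecutively, we identify their union with $\N$. For $a\in\Sigma_n$ and $b\in\Gamma_n$, define
\begin{align*}
D_n(a)={}&\{(n,a)\}\cup\{\text{all triples in }I_n\},\\
S_n(b)={}&\{(n,\pi_n(b))\}\cup\{(n,b',c)\in I_n:b'\ne b\}\\
&\cup\{(n-1,b',c)\in I_{n-1}:c\ne b\}.
\end{align*}
Put $D(\sigma)=\bigcup_nD_n(\sigma(n))$ and $S(\tau)=\bigcup_nS_n(\tau(n))$. Each index belongs to at most two of the sets $S_n(\tau(n))$. Moreover,
\begin{equation}\label{supply}
(\ref{constraint})\text{ holds at }n\iff D_n(\sigma(n))\subseteq S(\tau),
\end{equation}
and in that case $D(\sigma)\cap I_n=S(\tau)\cap I_n$.

Let $X_n$ be the disjoint union, over $a\in\Sigma_n$, of the products $\prod_{i\in D_n(a)}V_i$. We call $a$ the {\it state} of a point in this product. For points with the same state, let $d^p$ be the sum of the $\varphi_i$-distances. For different states, let $d^p=|I_{n-1}|+|I_n|$. Define $Y_n$ and $\delta^q$ in the same way from $\Gamma_n$ and $S_n$. Both $d^p$ and $\delta^q$ are metrics, hence so are $d$ and $\delta$. Points with different states are at distance at least $1$.

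Put $V=\prod_iV_i$. For $u\in V$, let $x(\sigma,u)\in\prod_nX_n$ be the point whose $n$th coordinate is $(\sigma(n),u\res D_n(\sigma(n)))$. Define $y(\tau,u)\in\prod_nY_n$ similarly.

Suppose first that $f$ is a solution. Every point of $\prod_nX_n$ is uniquely $x(\sigma,u)$, if we require $u_i$ to be a fixed base point for $i\notin D(\sigma)$. Send it to $y(f(\sigma),u)$. Consider two points, given by $(\sigma,u)$ and $(\sigma',u')$. If $\sigma\ne^*\sigma'$, then $f(\sigma)\ne^*f(\sigma')$ by (\ref{constraint}), so neither the points nor their images are equivalent. If $\sigma=^*\sigma'$, the points are equivalent iff $\sum_{i\in D(\sigma)}\varphi_i(u_i,u_i')<\infty$. Their images are equivalent iff the same sum over $S(f(\sigma))$ is finite. These index sets differ finitely, so we have a Borel reduction.

Conversely, let $\theta$ be a Borel reduction. Let $\tau(\sigma,u)$ be the sequence of states of $\theta(x(\sigma,u))$.

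{\it Claim.} For each $\sigma$ there is $\tau^*$ such that
\begin{enumerate}
\item[(i)] $\tau(\sigma,u)=\tau^*$ for comeager many $u$ in some basic open subset of $V$;
\item[(ii)] $\tau(\sigma,u)=^*\tau^*$ for comeager many $u\in V$;
\item[(iii)] $D(\sigma)\setminus S(\tau^*)$ is finite.
\end{enumerate}

{\it Proof.} Give $V_i$ the metric $\varphi_i$ if $i\in D(\sigma)$, and the zero pseudo-metric otherwise. Then $u\mapsto\theta(x(\sigma,u))$ reduces $E((V_i);1)$ to $E((Y_n);q)$. Let $\rho,G$ be as in Section~3 for this reduction, and take $A,u^*$ from Lemma~\ref{generic}. Put $\varepsilon=1/(20A)$. Choose $k$ so large that the estimates of that lemma hold and $A2^{-k}\le\varepsilon$.

Let $W$ be the set of $u=^*u^*$ with $u\res k=u^*\res k$. If $u,v\in W$ differ along one edge in one coordinate, then $\rho(u,v)^q\le2\varepsilon<1$. Hence $\tau(\sigma,u)=\tau(\sigma,v)$. As the graphs are connected, $\tau(\sigma,\cdot)$ has a constant value $\tau^*$ on $W$. By density and continuity, it has this value on all of $G\cap N_{u^*\res k}$. This proves (i). Every point of $G$ is a finite modification of a point of that set, which proves (ii).

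Suppose that $j\ge k$ lies in $D(\sigma)\setminus S(\tau^*)$. For $v\in V_j$, let $\bar v\in W$ be $u^*$ with its $j$th coordinate replaced by $v$. The states are constant on $W$. So $\rho(\bar v,\bar w)^q$ is a sum of terms $\varphi_i(hv,hw)$, for various $i\ne j$ and $h:V_j\to V_i$. By Lemma~\ref{rigid}(3),
$$\int\rho(\bar v,\bar w)^q\,d\nu_j\le4\int\rho(\bar v,\bar w)^q\,d\mu_j\le8\varepsilon=\frac2{5A}.$$
But $\rho(\bar v,\bar w)^q\ge(1-\varepsilon)/A$ whenever $\varphi_j(v,w)=1$. By Lemma~\ref{rigid}(2), the left side is at least $(1-\varepsilon)/(2A)>2/(5A)$. This contradiction proves (iii). \hfill Claim $\Box$

Enumerate the basic open subsets of $V$. Take the first one in which $\tau(\sigma,\cdot)$ is constant on a relatively comeager set, and let $f(\sigma)$ be that constant. Category quantifiers preserve Borel sets \cite[(16.1)]{kechris}, so $f$ is Borel. By (ii), $f(\sigma)=^*\tau^*$. Hence (iii) and (\ref{supply}) give (\ref{constraint}) for all large $n$. Finally, let $\sigma=^*\sigma'$. Then $x(\sigma,u)=^*x(\sigma',u)$, so $\tau(\sigma,u)=^*\tau(\sigma',u)$ for every $u$. Applying (ii) to both $\sigma$ and $\sigma'$ gives $f(\sigma)=^*f(\sigma')$. \hfill$\Box$

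\medskip
Let $[\N]^\N$ be the Polish space of infinite subsets of $\N$. For a nonempty set $x\subseteq\N$, put $x^-=x\setminus\{\min x\}$. A {\it $3$-coloring} of a family $K$ of subsets of $\N$ is a map $\chi$ into $\{0,1,2\}$ with $\chi(x)\ne\chi(x^-)$ whenever $x,x^-\in K$. Todor\v cevi\'c and Vidny\'anszky \cite{TV} proved that the closed sets $K\subseteq[\N]^\N$ having a Borel $3$-coloring form a $\mathbf\Sigma^1_2$-complete subset of the Effros Borel space. Here completeness refers to Borel reductions of sets.

Sequences of finite metric spaces, coded by their distance matrices, form a standard Borel space. The following theorem is an analogue of the complexity result of Adams and Kechris \cite{AK} for countable Borel equivalence relations.

\begin{theorem}\label{complete}
For any fixed $p,q\in[1,\infty)$, the set of pairs of sequences of finite metric spaces satisfying $E((X_n);p)\le_BE((Y_n);q)$ is $\mathbf\Sigma^1_2$-complete.
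\end{theorem}

{\bf Proof.} Being a code for a Borel reduction is a $\mathbf\Pi^1_1$ condition, so the set is $\mathbf\Sigma^1_2$. For hardness, we associate a system to each closed $K\subseteq[\N]^\N$.

Identify $n$ with $\{0,\dots,n-1\}$, and put $K_n=\{x\cap n:x\in K\}$. Let $\Sigma_n$ consist of the pairs $(e,B)$ with $e\in\{0,1\}$ and $B\subseteq K_n$. Let $\Gamma_n$ consist of the triples $(e,B,c)$, where $(e,B)\in\Sigma_n$ and $c:\mathcal P(n)\to\{0,1,2\}$ restricts to a $3$-coloring of $B$. The map $\pi_n$ forgets $c$.

At level $n$, write $s[0]=s$ and $s[1]=s\cup\{n\}$ for $s\subseteq n$. Say that $(e',B')\in\Sigma_{n+1}$ {\it continues} $(e,B)\in\Sigma_n$ if $s[e]\in B'$ for every $s\in B$. Put $((e,B,c),(e',B',c'))$ in $R_n$ iff either $(e',B')$ does not continue $(e,B)$, or
$$c'(s[e])=c(s)\quad\text{for all }s\subseteq n.$$
Each level is determined by finitely many of the sets $K_n$, which depend on $K$ in a Borel way. By Lemma~\ref{code} and \cite{TV}, it remains to show that the system has a solution iff $K$ has a Borel $3$-coloring.

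Let $f$ be a solution. For $x\in K$, define $\sigma_x(n)=(e_n,B_n)$, where $e_n=1$ iff $n\in x$, and
$$B_n=\{s\subseteq n:s\cup(x\setminus n)\in K\}.$$
Each term continues the preceding one. So for large $n$ we have $f(\sigma_x)(n)=(e_n,B_n,c_n)$ and $c_{n+1}(x\cap(n+1))=c_n(x\cap n)$. Let $\chi(x)$ be the eventual value of $c_n(x\cap n)$. This is a Borel function. If $x,x^-\in K$, then $\sigma_x=^*\sigma_{x^-}$, so $x$ and $x^-$ have the same $c_n$ for large $n$. Also, for $n>\min x$, both $x\cap n$ and $x^-\cap n=(x\cap n)^-$ belong to $B_n$. Hence $\chi(x)\ne\chi(x^-)$.

Conversely, let $\chi$ be a Borel $3$-coloring of $K$, extended by $0$ outside $K$. Given $\sigma=((e_n,B_n))_n$, put $x=\{n:e_n=1\}$. Call $n$ a {\it break} if $\sigma(n+1)$ does not continue $\sigma(n)$. We define $f(\sigma)(n)=(e_n,B_n,c_n)$ by cases.

{\sl Case 1.} There are infinitely many breaks. Let $c_n(s)$ be the parity of $|s\cup(x\cap[n,m))|$, where $m$ is the least break with $m\ge n$.

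{\sl Case 2.} There are finitely many breaks and $x$ is finite. Let $c_n(s)$ be the parity of $|s\cup(x\setminus n)|$.

{\sl Case 3.} There are finitely many breaks and $x$ is infinite. Let $c_n(s)=\chi(s\cup(x\setminus n))$. Suppose that $n$ is beyond all breaks and $s\in B_n$. Then $s\cup(x\cap[n,m))\in B_m\subseteq K_m$ for every $m\ge n$. As $K$ is closed, $s\cup(x\setminus n)\in K$. So $c_n$ is a $3$-coloring of $B_n$. At the finitely many $n$ where this fails, use the parity of $|s|$ instead.

In every case, $c_n$ is a $3$-coloring of $B_n$, and $c_{n+1}(s[e_n])=c_n(s)$ for all large $n$ that are not breaks. The three cases are Borel and invariant under $=^*$. Within each case, $c_n$ depends only on the coordinates of $\sigma$ from $n$ on. Thus $f$ is a solution. \hfill$\Box$

\begin{remark}
For finite spaces, the existence of a sequence of maps between finite products satisfying prescribed metric inequalities is an analytic condition. By Theorem~\ref{complete}, no such condition characterizes reducibility for all pairs of sequences. One intermediate case is not settled here. For $E(X;p)$ with $X$ non-compact and an arbitrary target sequence, we have the necessary condition of Theorem~\ref{necessary}, but we do not know whether it is sufficient.
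\end{remark}

\end{document}
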